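\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{convention}[thm]{Convention}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\BPn}{\mathrm{BP}\langle n\rangle}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\can}{\mathrm{can}}
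\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\BarC}{\operatorname{Bar}}
\newcommand{\oN}{\overline{N}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oSyn}{\overline{\mathrm{Syn}}}

\title[A short computation of the syntomic cohomology of $\BPn$]{A short computation of the syntomic cohomology\\ of truncated Brown--Peterson spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Angelini-Knoll's formula for the mod $(p,v_1,\dots,v_n)$ syntomic cohomology of $\BPn$. It applies to every $\bE_1$ $\MU$-algebra form, at every prime and height. The Frobenius is controlled by one estimate on the Nygaard filtration, so neither Hodge--Tate cohomology nor any form of the Segal conjecture is needed. Hochschild homology is obtained from B\"okstedt periodicity by counting dimensions. The redshift, telescope and Lichtenbaum--Quillen theorems for $\K(\BPn)$ follow.
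\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Localized at a prime $p$, complex cobordism splits into shifted copies of the Brown--Peterson spectrum, whose coefficient ring is $\Z_{(p)}[v_1,v_2,\dots]$. Killing the generators beyond $v_n$ gives the spectra $\BPn$. They are the basic connective rings of height $n$, and the main test case for the program of Ausoni and Rognes on chromatic phenomena in algebraic K-theory~\cite{AR02}.

Their multiplicative structure is delicate. They cannot be made $\bE_\infty$ for $n\ge4$~\cite{Law18,Sen24}. Hahn and Wilson constructed $\bE_3$ forms~\cite{HW22}, but at $p=2$ the forms given by the usual generators need not even be homotopy commutative~\cite{Str99}. Angelini-Knoll~\cite{AK26} showed that an associative multiplication over $\MU$ suffices for the study of their K-theory. The purpose of this paper is to give a simpler proof of his two main theorems.

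Let $T(i)$ be the telescope of a $v_i$-self map of a finite complex of type $i$, with $T(0)=K(0)=\mathbb{Q}$. Let $L_i^f$ and $L_i$ be the localizations at $T(0)\oplus\dots\oplus T(i)$ and $K(0)\oplus\dots\oplus K(i)$.

\begin{thmx}[{\cite[Theorem A]{AK26}}]\label{thm:A}
Let $p$ be a prime, let $n\ge-1$, and let $R$ be any $\bE_1$ $\MU$-algebra form of $\BPn$.
\begin{enumerate}
\item (Redshift) $T(n+1)\otimes\K(R)\ne0$.
\item (Telescope) $L_{n+1}^f\K(R)\to L_{n+1}\K(R)$ is an equivalence.
\item (Lichtenbaum--Quillen) The fiber of $\K(R)_{(p)}\to L_{n+1}^f\K(R)_{(p)}$ is bounded above.
\end{enumerate}
\end{thmx}

\begin{remark}
For $\bE_3$ forms, parts (1) and (3) are due to Hahn and Wilson~\cite{HW22}. They were preceded at low heights by~\cite{Qui72,BM94,AR02}.
\end{remark}

The substance of Theorem~\ref{thm:A} lies in the next result. Angle brackets denote exterior algebras, and $\|x\|$ is the pair (degree, Adams weight).

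\begin{thmx}[{\cite[Theorem B]{AK26}}]\label{thm:B}
For $p$, $n$ and $R$ as above, the $\MU$-based syntomic cohomology of $R$ modulo $(p,v_1,\dots,v_n)$ is isomorphic, as a bigraded $\F[v_{n+1}]$-module, to
\[
\F[v_{n+1}]\otimes\Bigl(\F\langle\partial,\lambda_1,\dots,\lambda_{n+1}\rangle\oplus\bigoplus_{j=1}^{n+1}\F\langle\lambda_s: 1\le s\le n+1,\ s\ne j\rangle\{\Xi_{j,d}:0<d<p\}\Bigr),
\]
where $\|v_{n+1}\|=(2p^{n+1}-2,0)$, $\|\partial\|=(-1,1)$, $\|\lambda_j\|=(2p^j-1,1)$ and $\|\Xi_{j,d}\|=(2p^j-1-2dp^{j-1},1)$.
\end{thmx}

\begin{remark}
The cases $n=-1,0,1$ go back to~\cite{BMS19,LW22,HRW22}. When $n=-1$ no quotient is taken, and $\F[v_0]$ must be read as the associated graded of $\Z_p$. The two theorems are then the classical computations $\TC_*(\F)=\Z_p\langle\partial\rangle$ \cite[\S IV.4]{NS18} and $\K(\F)_{(p)}=\Z_{(p)}$~\cite{Qui72}. We assume $n\ge0$ from now on. The applications of Theorem~\ref{thm:B} at heights $2$ and $3$ in~\cite{AK26} are not revisited here.
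\end{remark}

The proof in~\cite{AK26} computes Hochschild homology, Hodge--Tate cohomology, prismatic cohomology and syntomic cohomology in turn. We remove the second step and replace the first.

The Hodge--Tate step serves to determine the Frobenius $\varphi$. It amounts to a sharp Segal conjecture for $\THH(R)$. Its proof uses the Adams filtration of $R$, Segal conjectures for graded polynomial rings, for $\THH(\MU)$ and for $\F^{\otimes p}$, an auxiliary ring $\tau_{\ge0}L_n^f\BP$, and a May--Ravenel spectral sequence. We use instead that $\varphi$ takes the complex orientation $t$ to a multiple of the $p$-series. For reasons of connectivity, this gives the estimate
\[
\varphi(F^f)\subset F^{fp^{n+1}-w}\qquad\text{in weight }w
\]
on the Nygaard filtration, which proves all the vanishing we need. The nonvanishing comes from applying $\varphi$ to an equation $v_{n+1}^a\cdot1=t^ay$. See Lemma~\ref{lem:estimate} and Proposition~\ref{prop:frobenius}.

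For Hochschild homology, a comparison of two Poincar\'e series (Theorem~\ref{thm:thh}) takes the place of the Hochschild--May and May--Ravenel spectral sequences. The lack of a product on $\THH(R)$ is handled by a truncation argument (Proposition~\ref{prop:theta}).

Apart from standard facts on complex cobordism and cyclotomic spectra, the proof of Theorem~\ref{thm:B} has four inputs: the construction of the motivic filtration~\cite{HRW22}, B\"okstedt periodicity, a formal lemma on circle actions~\cite[Lemma A.4.1]{HW22}, and the surjectivity of $\K_{2p-1}(\Z)\to\THH_{2p-1}(\Z)$. Each is stated where it is used. No result of~\cite{AK26} is used, nor are the computations for $\MU$ and $\BP$ that it takes from~\cite{AKHW24}.

\begin{remark}
Several ideas below are borrowed. Descent along $\THH(\MU)\to\MU$ and the K\"unneth calculations of \S\ref{sec:HH} come from~\cite{HW22}. For $\bE_3$ forms, Cranford~\cite{Cra26} has recovered the Hochschild calculation by comparing Hopf algebras with $\THH_*(\F/\MU)$, and this is the closest relative of Theorem~\ref{thm:thh}. Filtering a descent complex by the Nygaard filtration is the method of Liu and Wang~\cite{LW22}. Divisibility of the Frobenius on that filtration is familiar from~\cite{BMS19,LW22}. The differentials are found from $p$-th powers of the right unit, as in~\cite[\S6]{HRW22} and~\cite[\S3.2]{AKHW24}. The construction of the classes $\lambda_j$ from $\K_{2p-1}(\Z)$ by power operations follows~\cite{AR02,AKACHR25,AKHW24}. The deduction of Theorem~\ref{thm:A} follows~\cite{HW22,HRW22,AK26} and is included for completeness.
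\end{remark}

\section{Hochschild homology}

We fix notation in \S\ref{sec:forms} and \S\ref{sec:mot}, study the terms of the descent complex in \S\ref{sec:HH}, and compute its cohomology in \S\ref{sec:motHH}.

\subsection{Forms of \texorpdfstring{$\BPn$}{BP<n>}}\label{sec:forms}

All spectra are $p$-local. Basterra and Mandell~\cite{BM13} provide an $\bE_4$-ring map $\BP\to\MU$.

\begin{defin}\label{def:form}
An \emph{$\bE_1$ $\MU$-algebra form of $\BPn$} is an $\bE_1$ $\MU$-algebra $R$ whose unit restricts to an isomorphism $\Z_{(p)}[v_1,\dots,v_n]\cong\pi_*R$.
\end{defin}

\begin{convention}
We fix such an $R$, and put
\[
m=n+1,\qquad v_0=p,\qquad I=(v_0,\dots,v_n).
\]
Elements of $\pi_{2w}$ of an even spectrum have \emph{weight} $w$. Cosimplicial abelian groups are regarded as cochain complexes, with differential $\delta$ and the usual cup products. A class of weight $w$ in $H^s$ has bidegree $(2w-s,s)$. The symbol $\doteq$ means equality up to a unit of $\F$.
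\end{convention}

\subsection{The motivic filtration}\label{sec:mot}

A map $A\to B$ of $\bE_\infty$-rings is \emph{eff} if, for every even $\bE_\infty$ $A$-algebra $E$, the ring $E\otimes_AB$ is even and its homotopy is faithfully flat over $\pi_*E$.

\begin{rec}[{\cite[\S3.2, Example 4.2.3, Appendix A]{HRW22}}]\label{rec:HRW}
There is a connective even $\bE_\infty$-ring $\MW$ with an $\bE_\infty$-map $\MW\to\MU$. For both $W=\MU$ and $W=\MW$, the map $\THH(\MU)\to\THH(\MU/W)$ is eff with even target. For $W=\MW$ it is a map of cyclotomic $\bE_\infty$-rings. Its descent diagram, and the induced diagram for $R$, are
\[
B^q=\THH(\MU/W^{\otimes q+1}),\qquad X^q=\THH(R/W^{\otimes q+1})=\THH(R)\otimes_{\THH(\MU)}B^q .
\]
The totalizations of $X^\bullet$, $(X^\bullet)^{hS^1}$ and $(X^\bullet)^{tS^1}$ are $\THH(R)$, $\TC^-(R)$ and $\TP(R)$.

Suppose that the $X^q$ are even and $p$-torsion free, as we check in Proposition~\ref{prop:even}. Then, for either $W$, the motivic filtrations are obtained by applying $\tau_{\ge2*}$ before totalizing, and likewise after $p$-completion. For $W=\MW$ there are cosimplicial maps $\can,\varphi\colon(X^\bullet)^{hS^1}\to(X^\bullet)^{tS^1}$ after $p$-completion. The \emph{syntomic cohomology} of $R$ in weight $w$ is the cohomology of the fiber of the map of complexes $\pi_{2w}(\can-\varphi)$.
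\end{rec}

Each $X^q$ is a $B^q$-module with a unit map $B^q\to X^q$, compatibly with all of this structure.

Since $\MW$ is even, we may fix a homotopy ring map $\BP\to\MW$. We use it to define a complex orientation $t$ and classes $v_i$ for $\MW$, hence for $\MU$. On $W^{\otimes q+1}$ we use the first factor. The formula
\begin{equation}\label{eq:invariant}
\eta_R(v_i)\equiv v_i\pmod{v_0,\dots,v_{i-1}}
\end{equation}
of~\cite[\S4.3]{Rav86} shows that two $p$-typical orientations of a ring spectrum give the same ideal $(v_0,\dots,v_{i-1})$, and the same $v_i$ modulo that ideal. Our choice therefore affects neither Definition~\ref{def:form} nor Theorem~\ref{thm:B}.

\subsection{Hochschild homology with \texorpdfstring{$\F$}{Fp}-coefficients}\label{sec:HH}

There is a natural equivalence
\[
\THH(R/\MU;\F)\simeq\F\otimes_{\F\otimes_{\MU}R}\F .
\]
Thus the graded dual $Q_R$ of $\THH_*(R/\MU;\F)$ is an algebra, namely the homotopy of the endomorphism ring of the $(\F\otimes_{\MU}R)$-module $\F$. Let $Q$ be the same algebra with $\F$ in place of $R$. We grade duals by nonnegative weights.

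\begin{lem}\label{lem:Q}
Both algebras are concentrated in even degrees, and $R\to\F$ induces a surjection of algebras $Q\to Q_R$. The algebra $Q$ is generated by one element in each positive weight. The algebra $Q_R$ is generated by one element in each positive weight $i\notin\{1,p,\dots,p^n\}$, and has Poincar\'e series $\prod(1-z^i)^{-1}$, the product being over these $i$.
\end{lem}

\begin{proof}
Put $x_0=p$. Choose polynomial generators $x_j\in\pi_{2j}\MU$ such that $x_{p^i-1}=v_i$ for $1\le i\le n$ and all the others map to zero in $\pi_*R$. The K\"unneth spectral sequence for $\F\otimes_{\MU}\F$ begins with $\F\langle\sigma x_j:j\ge0\rangle$. It collapses because the generators have filtration one. Their squares have positive even degree and filtration at most one, so they vanish. The K\"unneth spectral sequence for $\F\otimes_{\MU}R$ injects into this one. Hence $\pi_*(\F\otimes_{\MU}R)$ is the exterior subalgebra on the $\sigma x_j$ with $j+1\notin\{1,p,\dots,p^n\}$.

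The multiplicative Ext spectral sequences for $Q$ and $Q_R$ therefore begin with polynomial rings, with a generator of weight $j+1$ for each $\sigma x_j$ present. They collapse by evenness, and the map between them is onto.
\end{proof}

For either $W$, put
\[
C^q=\pi_*X^q/I,\qquad C^q(\F)=\THH_*(\F/W^{\otimes q+1}).
\]

\begin{prop}\label{prop:even}
The spectra $B^q$ and $X^q$ are even and $p$-torsion free, and $v_0,\dots,v_n$ is a regular sequence on $\pi_*X^q$. Moreover $C^q=\THH_*(R/W^{\otimes q+1};\F)$, and the map $C^q\to C^q(\F)$ is injective.
\end{prop}

\begin{proof}
The $R$-bimodule $R\otimes_{\MU}\MU/(v_0,\dots,v_n)$ is discrete, so it is the bimodule $\F$. The iterated cofiber $X^q/(v_0,\dots,v_n)$ is therefore $\THH(R/W^{\otimes q+1};\F)$.

First take $W=\MU$ and $q=0$. Lemma~\ref{lem:Q} shows that this cofiber is even, and gives the injectivity. Suppose that $Y$ is a connective $\MU$-module of finite type and that $Y/v_i$ is even. Then $v_i$ is injective on the even homotopy of $Y$ and surjective on the odd homotopy, so $Y$ is even by Nakayama's lemma. Applying this for $i=n,\dots,0$ gives evenness and regularity.

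In general, $E=\MU\otimes_{\THH(\MU)}B^q$ is even and faithfully flat over both $\MU$ and $B^q$. In particular $\pi_*B^q$ is torsion free. We have $X^q\otimes_{B^q}E\simeq\THH(R/\MU)\otimes_{\MU}E$, and likewise with $\F$ in place of $R$. The remaining claims follow by faithful flatness.
\end{proof}

In particular, every element of positive degree in $\pi_*\MU$ acts as zero on $C^q$.

B\"okstedt periodicity says that $\THH_*(\F)=\F[\mu]$, with $\mu$ of weight one~\cite{Bok85}. By the eff property, $C^\bullet(\F)$ is the descent complex of a faithfully flat extension of $\F[\mu]$. Therefore
\begin{equation}\label{eq:Fp}
H^0(C^\bullet(\F))=\F[\mu],\quad\text{and $\mu$ is a nonzerodivisor in each $C^q(\F)$.}
\end{equation}

\begin{lem}\label{lem:detect}
Let $E\to E'$ be either $\MU\to\F$ or the multiplication $\MU\otimes\MU\to\MU$. Suppose that $x\in\pi_*E$ maps to zero in $\pi_*E'$ and does not lie in the square of the ideal $\ker(\pi_*E\to\F)$. Then the image of $x$ in $\pi_*\THH(E'/E)^{hS^1}$ has the form $tx'$, where $x'$ has nonzero image in $\THH_*(E'/E;\F)$.
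\end{lem}

\begin{proof}
In both cases $\THH(E'/E)$ is even. The detection lemma~\cite[Lemma A.4.1]{HW22} says that a class $x$ killed by the unit $E\to E'$ maps to $t\,\sigma^2x$ modulo $t^2$. Here $\sigma^2x$ is obtained, up to sign, by suspending $x$ to $\sigma x\in\pi_*(E'\otimes_EE')$ and suspending again to $\THH_*(E'/E)$.

As in Lemma~\ref{lem:Q}, the ring $\pi_*(\F\otimes_EE')$ is exterior on $\Tor_1^{\pi_*E}(\F,\pi_*E')$. The hypothesis makes $\sigma x$ a nonzero indecomposable in it. So $\sigma^2x$ is represented by a nonzero class on the $1$-line of
\[
\Tor^{\pi_*(\F\otimes_EE')}(\F,\F)\Longrightarrow\THH_*(E'/E;\F),
\]
and this spectral sequence collapses by evenness.
\end{proof}

\subsection{The motivic filtration on Hochschild homology}\label{sec:motHH}

Take $W=\MU$ in this subsection. Then $C^\bullet$ is the cobar complex of the comodule $C^0$ over the Hopf algebra
\[
\Gamma=\pi_*(\F\otimes_{\THH(\MU;\F)}\F)=\THH_*(\MU/\MU^{\otimes2};\F).
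\]
Write $\BarC U=\F\otimes_U\F$ for the suspension functor on augmented $\bE_\infty$ $\F$-algebras. We have $\THH(\MU;\F)=\BarC(\F\otimes\MU)$. The Thom isomorphism and Bott periodicity then give
\[
\Gamma\cong H_*(\mathrm{BSU};\F),\qquad\Gamma^\vee\cong\F[c_2,c_3,\dots],
\]
with $c_i$ of weight $i$. Thus $\Ext_\Gamma(\F,\F)$ is exterior on classes dual to the $c_i$, and $\Ext^1_\Gamma(\F,\F)$ is the space of primitives of $\Gamma$. Let $\ell_j$ span the primitives of weight $p^j$, for $j\ge1$. Since $\Gamma\subset H_*(\mathrm{BU};\F)$ is a domain,
\begin{equation}\label{eq:power}
\ell_j\doteq\ell_1^{\,p^{j-1}}\quad\text{in }\Gamma .
\end{equation}

\begin{thm}\label{thm:thh}
The group $H^0(C^\bullet)$ is one-dimensional in each weight $ap^m$ with $a\ge0$, and is zero in all other weights. Multiplication gives an isomorphism
\[
\F\langle\ell_1,\dots,\ell_m\rangle\otimes H^0(C^\bullet)\cong H^*(C^\bullet).
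\]
\end{thm}

\begin{proof}
We have $H^*(C^\bullet)=\Ext^*_{\Gamma^\vee}(Q_R,\F)$, so we must understand the action of the $c_i$ on $Q_R$.

We start with $Q$. The cosimplicial ring $\THH(\F/\MU^{\otimes\bullet+1})$, with its coaugmentation from $\THH(\F)$, is obtained by applying $\BarC$ to $\F\otimes\F\to\F\otimes_{\MU^{\otimes\bullet+1}}\F$. Hence the coaction on $C^0(\F)$ and the inclusion $\F[\mu]\to C^0(\F)$ are maps of coalgebras. Dually, the action $\Gamma^\vee\otimes Q\to Q$ is a map of algebras. So $c_i$ acts on $Q$, and on its quotient $Q_R$, as multiplication by a central element, which we also call $c_i$. By~\eqref{eq:Fp}, the algebra
\[
D=Q/(c_2,c_3,\dots)
\]
is dual to $\F[\mu]$. As $\mu$ is primitive, $D$ is a divided power algebra with basis $\gamma_0,\gamma_1,\dots$. It has indecomposables exactly in the weights $1,p,p^2,\dots$. Comparing with Lemma~\ref{lem:Q}, we see that $c_i$ is decomposable in $Q$ if $i$ is a power of $p$, and otherwise spans the indecomposables of weight $i$.

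Now let $G=\F[c_i:i\ge2,\ i\ne p,\dots,p^m]$, and put $Q'=Q_R\otimes_G\F$. By Lemma~\ref{lem:Q} and the preceding paragraph, $Q'$ has no indecomposables of weight less than $p^m$. So it vanishes in all positive weights less than $p^m$, and the decomposable elements $c_p,\dots,c_{p^m}$ are zero in it. It is therefore a quotient of $D$ in which $\gamma_b=0$ for $0<b<p^m$. Since $\gamma_{ap^m+b}=\gamma_{ap^m}\gamma_b$ for such $b$, it is spanned by the $\gamma_{ap^m}$.

By Nakayama's lemma, $Q_R$ is then a quotient of the free $G$-module with one generator in each weight $ap^m$. That module has Poincar\'e series
\[
\frac1{1-z^{p^m}}\prod_{i\notin\{1,p,\dots,p^m\}}\frac1{1-z^i}=\prod_{i\notin\{1,p,\dots,p^n\}}\frac1{1-z^i},
\]
which is the Poincar\'e series of $Q_R$. So $Q_R$ is free over $G$ on these generators. Change of rings now gives
\[
\Ext_{\Gamma^\vee}(Q_R,\F)\cong\Ext_{\F[c_p,\dots,c_{p^m}]}(Q',\F)\cong\F\langle\ell_1,\dots,\ell_m\rangle\otimes(Q')^\vee ,
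\]
where the second isomorphism holds because $c_p,\dots,c_{p^m}$ act as zero on $Q'$.
\end{proof}

\section{Prismatic cohomology}\label{sec:prismatic}

From now on $W=\MW$, and all homotopy fixed points and Tate constructions are $p$-completed. Put
\[
A^q=\pi_*(B^q)^{hS^1}/p,\qquad N^q=\pi_*(X^q)^{hS^1}/I,\qquad P^q=\pi_*(X^q)^{tS^1}/I=N^q[t^{-1}].
\]
We usually omit the cosimplicial index. By~\eqref{eq:invariant}, $N$ and $P$ are cosimplicial modules over the cosimplicial commutative $\F$-algebra $A$. For the same reason, $\can$ and $\varphi$ induce maps $N\to P$, and $v_m$ commutes with them and with the cosimplicial maps. These two maps are semilinear over the ring maps $\can,\varphi\colon A\to A[t^{-1}]$, and both preserve $1$. The map $\can$ inverts $t$.

The \emph{Nygaard filtration} is given by $F^f=t^fN$, and by $t^fA$ on $A[t^{-1}]$. Recall that an endomorphism of a complete filtered group that is injective on the associated graded is itself injective, and that its cokernel is complete with the expected associated graded. Proposition~\ref{prop:even} therefore shows that $v_0,\dots,v_n$ is regular on $\pi_*(X^q)^{hS^1}$ and $\pi_*(X^q)^{tS^1}$, that $t$ is a nonzerodivisor on $A$ and $N$, and that the filtrations are complete, with
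\[
\gr N=C[t],\qquad\gr P=C[t^{\pm1}].
\]
These are isomorphisms of cosimplicial groups, because any two orientations agree modulo $t^2$. The class $t$ has weight $-1$, and $C$ vanishes in negative weights. So the part of $P$ of weight $w$ satisfies
\begin{equation}\label{eq:connective}
P_w=F^{-w}P_w ,
\end{equation}
and the same holds for $A[t^{-1}]$.

The map $\MW\to\MU$ induces a quasi-isomorphism from $C$ to the complex of \S\ref{sec:motHH}, since both compute the associated graded of the motivic filtration on $\THH(R)$ modulo $I$. It also induces a map of cosimplicial rings
\[
\rho\colon A\longrightarrow A/t=\pi_*B^\bullet/p\longrightarrow\Gamma^{\otimes\bullet}.
\]
Thus Theorem~\ref{thm:thh} describes $H^*(C)$, and a cocycle of $A/t$ acts on $H^*(C)$ through its image under $\rho$.

\begin{prop}\label{prop:lambda}
For each $j\ge1$ there is a class $\lambda_j\in H^1(A)$ of weight $p^j$ such that $\can(\lambda_j)=\varphi(\lambda_j)$ and $\rho(\lambda_j)\doteq\ell_j$.
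\end{prop}

\begin{proof}
The levelwise $p$-th power is an endomorphism of any cosimplicial commutative $\F$-algebra, and it commutes with $\can$, $\varphi$ and $\rho$. By~\eqref{eq:power}, it suffices to construct $\lambda_1$.

For every prime $p$, the trace $\K_{2p-1}(\Z)\to\THH_{2p-1}(\Z)\cong\Z/p$ is onto~\cite[Theorem 1.1]{Rog98}. The map $\BP\to\Z_{(p)}$ is $(2p-2)$-connected, so it is onto on $\K_{2p-1}$~\cite[Proposition 1.1]{Wal78}, and it factors through $\MU$. Hence there is a class $x\in\TC_{2p-1}(\MU)$ with nonzero image in $\THH_{2p-1}(\Z_{(p)};\F)$.

For a cosimplicial even spectrum $Y^\bullet$ there is a natural edge map $\pi_{2p-1}\Tot Y^\bullet\to H^1(\pi_{2p}Y^\bullet)$. Apply it to the image of $x$ in $\TC^-(\MU)$, and reduce mod $p$ to define $\lambda_1$. By naturality, $\can(\lambda_1)=\varphi(\lambda_1)$. For the form $R=\Z_{(p)}$, Theorem~\ref{thm:thh} shows that $H^s(C)=0$ for $s>1$. So the edge map for $\THH(\Z_{(p)};\F)$ is injective, and $\lambda_1\cdot1\ne0$ in its $H^1$. Hence $\rho(\lambda_1)\ne0$.
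\end{proof}

Fix cocycles representing the $\lambda_j$. For $S\subset\{1,\dots,m\}$, let $\lambda_S$ be the product of the $\lambda_j$ with $j\in S$, in increasing order.

Since $v_m$ acts as zero on $C$, it raises the Nygaard filtration. Its leading term on $\gr N=C[t]$ is $t\theta$, for an $A/t$-linear cosimplicial endomorphism $\theta$ of $C$ of weight $p^m$.

\begin{prop}\label{prop:theta}
Up to a unit, $\theta$ is the restriction to $C\subset C(\F)$ of multiplication by $\mu^{p^m}$. In particular, $\theta$ is injective.
\end{prop}

\begin{proof}
Let $M=\MU/(v_0^2,\dots,v_n^2)$. The homotopy of $R\otimes_{\MU}M$ lies in degrees between $0$ and $\sum_{i=1}^n(2p^i-2)$, which is less than $|v_m|$. So $v_m$ is null as a self-map of this module over the connective ring $R\otimes_{\MU}R^{\mathrm{op}}$. Taking Hochschild homology with these coefficients, we find that $v_m$ acts as zero on
\[
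\pi_*(X^q\otimes_{\MU}M)=\pi_*X^q/(v_0^2,\dots,v_n^2).
\]
For any $y\in\pi_*(X^q)^{hS^1}$ we can therefore write
\[
v_my=tz+\sum_{i=0}^nv_i^2y_i .
\]
By definition, $\theta$ takes the class of $y$ in $C^q$ to that of $z$.

Map this equation to the ring $\pi_*\THH(\F/\MW^{\otimes q+1})^{hS^1}$. There $t$ is a nonzerodivisor, and each $v_i$ has the form $tv_i'$. Dividing by $t$ and then reducing modulo $t$ gives $v_m'y=z$ in $C^q(\F)$. So $\theta$ is multiplication by $v_m'$. Finally, $v_m'=\theta(1)$ is a $0$-cocycle, and it is nonzero by Lemma~\ref{lem:detect} applied to $\MU\to\F$. Both claims now follow from~\eqref{eq:Fp}.
\end{proof}

It follows that $v_m$ is injective on $N$ and $P$. The quotients $\oN=N/v_m$ and $\oP=P/v_m$ are complete, with associated gradeds $C[t]/t\theta$ and $C[t^{\pm1}]/t\theta$. By Theorem~\ref{thm:thh}, the classes $\lambda_S\theta^a(1)$ form a basis of $H^*(C)$, so $\theta$ is injective on cohomology too. The spectral sequences of the Nygaard filtration therefore begin with
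\begin{align*}
E_1(\oN)&=\F\langle\lambda_1,\dots,\lambda_m\rangle\otimes\F[t,\mu^{p^m}]/(t\mu^{p^m}),\\
E_1(\oP)&=\F\langle\lambda_1,\dots,\lambda_m\rangle\otimes\F[t^{\pm1}].
\end{align*}
They are finite in each weight, and so converge strongly. The differential $d_r$ preserves weight, raises the filtration by $r$, and commutes with the $\lambda_j$ up to sign.

\begin{lem}\label{lem:dt}
Let $a=ep^{j-1}$, where $j\ge1$ and $e$ is an integer prime to $p$. Then $\delta(t^a)=t^{a+p^j}y$ for some $y\in A^1$ that is a cocycle modulo $t$ and satisfies $\rho(y)\doteq\ell_j$.
\end{lem}

\begin{proof}
Let $t,t'\in A^1$ be the two cofaces of $t$. They are related by the universal strict isomorphism of $p$-typical formal group laws, which is defined over $\BP_*\BP=\BP_*[t_1,t_2,\dots]$ \cite[Appendix A2]{Rav86}. Thus $t'=t\pm t_1t^p+\cdots$, where the omitted terms have order greater than $p$ in $t$ and coefficients in $(t_1,t_2,\dots)$.

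Nonequivariantly, $\MW\otimes\MW\to B^1$ factors through the multiplication, which kills the $t_i$. So each $t_i$ is divisible by $t$ in $A^1$, and
\[
t'=t(1+t^ps),\qquad s\equiv\pm t_1/t\pmod t .
\]
The element $s$ is a cocycle modulo $t$, because $t^{p+1}s$ is a coboundary. The image of $t_1$ in $H_*(\MU;\F)$ is indecomposable, since it is nonzero in the dual Steenrod algebra, which has no classes of smaller positive even degree. Lemma~\ref{lem:detect} now gives $\rho(s)\ne0$, so $\rho(s)\doteq\ell_1$.

In characteristic $p$ we have
\[
(t')^a-t^a=t^a\bigl((1+t^{p^j}s^{p^{j-1}})^e-1\bigr)\equiv e\,t^{a+p^j}s^{p^{j-1}}\pmod{t^{a+p^j+1}},
\]
and~\eqref{eq:power} finishes the proof.
\end{proof}

\begin{defin}\label{def:Xi}
For $1\le j\le m$ and $0<d<p$, Lemma~\ref{lem:dt} shows that $\delta(t^{(d-p)p^{j-1}})$ lies in $t^{dp^{j-1}}A^1$. Define
\[
\Xi_{j,d}=\delta(t^{(d-p)p^{j-1}})\cdot1\in F^1N^1 .
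\]
This is a cocycle of weight $(p-d)p^{j-1}$, and $\can(\Xi_{j,d})$ is a coboundary. Its leading term is $t^{dp^{j-1}}\lambda_j$, up to a unit.
\end{defin}

\begin{thm}\label{thm:prismatic}
For each $a\in\Z$ there are classes $u_a\in H^0(\oN)$ and $z_a\in H^0(\oP)$ of weight $ap^m$, with $u_0=1$ and $z_0=1$, such that the following hold.
\begin{enumerate}
\item The class $z_a$ is detected by $t^{-ap^m}$. The $\lambda_Sz_a$ form a basis of $H^*(\oP)$, and their leading terms form a basis of $E_\infty(\oP)$.
\item The class $u_a$ is detected by $t^{-ap^m}$ if $a\le0$, and by $\theta^a(1)\doteq\mu^{ap^m}$ if $a\ge0$. The $\lambda_Su_a$, together with the $\lambda_S\Xi_{j,d}$ for $j\notin S$, form a basis of $H^*(\oN)$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $p^m$ divides $b$. By Lemma~\ref{lem:dt}, $d_r(t^b)=0$ for $r\le p^m$. By weight, the only possible targets of a differential on $t^b$ are the classes $t^{b+p^j}\lambda_j$ with $j\le m$. So $t^b$ is a permanent cycle. The class $\mu^{ap^m}$ with $a>0$ is also one, since the classes $t^r\lambda_j$ with $r>0$ have weight less than $p^m$. The multiples of these classes by $\lambda_S$ are then permanent cycles as well.

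Suppose instead that $b=ep^{j-1}$, with $e$ prime to $p$ and $j\le m$. Apply Lemma~\ref{lem:dt} to the cochain $t^b\lambda_S\cdot1$. It shows that $t^b\lambda_S$ is a $d_r$-cycle for $r<p^j$, and that
\[
d_{p^j}(t^b\lambda_S)\doteq t^{b+p^j}\lambda_j\lambda_S .
\]
Adding $p^j$ to $b$ does not change $j$. So in $E_1(\oP)$ this formula matches the monomials with $j\notin S$ bijectively with those with $j\in S$. By induction on $r$, the page $E_r$ has as a basis the monomials not yet cancelled. Only those with $p^m\mid b$ remain at the end, which proves (1).

In $E_1(\oN)$ the same matching applies, except to the targets whose source would involve a negative power of $t$. These are the monomials $t^{dp^{j-1}}\lambda_j\lambda_S$ with $0<d<p$ and $j\notin S$. They are represented by the cocycles $\lambda_S\Xi_{j,d}$, which proves (2).
\end{proof}

\section{Syntomic cohomology}\label{sec:syntomic}

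Define complexes
\[
\Syn=\fib(\can-\varphi\colon N\to P),\qquad\oSyn=\Syn/v_m=\fib(\can-\varphi\colon\oN\to\oP).
\]
Reduction of the motivic associated graded modulo $(v_0,\dots,v_i)$ is an iterated cofiber, so it can be performed at each cosimplicial level. There it is the ordinary quotient, because $v_0,\dots,v_m$ is a regular sequence. Hence $H^*(\Syn)$ and $H^*(\oSyn)$ are the syntomic cohomology of $R$ modulo $(p,\dots,v_n)$ and $(p,\dots,v_{n+1})$ respectively.

The long exact sequences of these fibers are linear over the mod $p$ syntomic cohomology of $\MU$. By Proposition~\ref{prop:lambda}, we may choose lifts of the $\lambda_j$ to that ring. Let $\partial\in H^1(\Syn)$ be the boundary of $1\in H^0(P)$.

\begin{lem}\label{lem:estimate}
Multiplication by $\varphi(t)$ raises the filtration of $P$ by at least $p^m+1$. Consequently, for all $f\ge0$,
\[
\varphi(F^fN_w)\subset F^{fp^m-w}P_w .
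\]
\end{lem}

\begin{proof}
The class $t$ maps to zero in $\pi_*B^q$, so $\varphi(t)$ maps to zero in $\pi_*(B^q)^{tC_p}$. By the Gysin sequence, the kernel of $\pi_*(B^q)^{tS^1}\to\pi_*(B^q)^{tC_p}$ is generated by the $p$-series $[p](t)$. Thus $\varphi(t)=g\cdot[p](t)$ with $g$ of weight zero, and $g$ has nonnegative filtration by~\eqref{eq:connective}. Modulo $I$ we have $[p](t)=\sum_{i\ge p^m}a_it^i$, with $a_i\in\pi_{2i-2}\BP$. Each $a_i$ acts as zero on $C$, and so raises the filtration. This proves the first claim.

If $x=t^fy$ has weight $w$, then $y$ has weight $w+f$. So $\varphi(y)\in F^{-w-f}$ by~\eqref{eq:connective}, and $\varphi(x)=\varphi(t)^f\varphi(y)$ has filtration at least $f(p^m+1)-w-f=fp^m-w$.
\end{proof}

\begin{prop}\label{prop:frobenius}
The map $\can-\varphi\colon H^*(\oN)\to H^*(\oP)$ is linear over the $\lambda_j$. It kills $u_0$ and the $\Xi_{j,d}$, and takes $u_a$ to a unit multiple of $z_a$ for every $a\ne0$.
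\end{prop}

\begin{proof}
Linearity follows from Proposition~\ref{prop:lambda}, and $\can(1)=\varphi(1)=1$.

The weight $w$ of $\Xi_{j,d}$ satisfies $0<w<p^m$, so $\varphi(\Xi_{j,d})$ has filtration at least $p^m-w>0$. A basis element $\lambda_iz_a$ of positive weight has $a\ge0$, and hence filtration $-ap^m\le0$. Therefore $\varphi(\Xi_{j,d})=0$. We saw in Definition~\ref{def:Xi} that $\can(\Xi_{j,d})=0$.

Now let $w=ap^m$. In this weight $H^0(\oP)$ is spanned by $z_a$, which has filtration exactly $-w$. Lemma~\ref{lem:estimate} gives
\begin{equation}\label{eq:F1}
\varphi(F^1N_w)\subset F^{1-w}P_w .
\end{equation}
If $a<0$, then $u_a\in F^1$, so $\varphi(u_a)=0$, while $\can(u_a)=z_a$.

If $a>0$, then $\can(u_a)=0$, because it has filtration at least $0>-w$. It remains to show that $\varphi(u_a)\ne0$. In $N^0$ we can write $v_m^a\cdot1=t^ay$, where $y$ has weight $w$ and reduces modulo $t$ to $\theta^a(1)\ne0$. Applying $\varphi$ gives
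\[
v_m^a\cdot1=\varphi(t)^a\varphi(y)\quad\text{in }P^0 .
\]
The left side has filtration exactly $a$. If $\varphi(y)$ lay in $F^{1-w}$, the right side would have filtration at least $a(p^m+1)+1-w=a+1$. So $\varphi(y)$ is nonzero in $\gr^{-w}P^0_w$. That group is the weight zero part of $C^0$, and is unchanged on passing to $\oP$. Since $u_a$ and $y$ agree modulo $F^1$, we conclude from~\eqref{eq:F1} that $\varphi(u_a)\ne0$.
\end{proof}

\begin{thm}\label{thm:syntomic}
The mod $(p,v_1,\dots,v_{n+1})$ syntomic cohomology $H^*(\oSyn)$ has a basis consisting of the classes
\[
\lambda_S,\qquad\lambda_S\partial,\qquad\lambda_S\Xi_{j,d}\quad(1\le j\le m,\ j\notin S,\ 0<d<p),
\]
where $S\subset\{1,\dots,m\}$. In particular, it is finite.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:prismatic} and Proposition~\ref{prop:frobenius}, the kernel of $\can-\varphi$ has as a basis the $\lambda_S$ and the $\lambda_S\Xi_{j,d}$, and the cokernel has as a basis the $\lambda_S$. Choose lifts of the $\Xi_{j,d}$ to $H^1(\oSyn)$ and apply the long exact sequence.
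\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In a weight $w<0$, the map $\can$ identifies $N_w$ with $P_w$ by~\eqref{eq:connective}, and $\varphi$ strictly raises the filtration by Lemma~\ref{lem:estimate}. By completeness, $\Syn$ is acyclic in negative weights. In weight zero it follows that $H^2(\Syn)=H^2(\oSyn)$, which vanishes by Theorem~\ref{thm:syntomic}.

The obstruction to lifting $\Xi_{j,d}$ from $\oSyn$ to $\Syn$ lies in $H^2(\Syn)$, in weight $(p-d)p^{j-1}-(p^m-1)\le0$. So it vanishes. The classes $1$ and $\partial$ lift by definition. Multiplying by the $\lambda_S$ then lifts the whole basis of Theorem~\ref{thm:syntomic}.

Therefore $v_m$ is injective on $H^*(\Syn)$, with cokernel $H^*(\oSyn)$. Since the weights are bounded below, $H^*(\Syn)$ is free over $\F[v_m]$ on the lifted basis. The classes $\partial$, $\lambda_j$ and $\Xi_{j,d}$ lie in $H^1$ and have weights $0$, $p^j$ and $p^j-dp^{j-1}$, which gives the stated bidegrees.
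\end{proof}

\section{Algebraic K-theory}

We now deduce Theorem~\ref{thm:A}, using the following known results.
\begin{enumerate}
\item[(a)] After $p$-completion, $\K(R)$ is the pullback of $\K(\Z_{(p)})\to\TC(\Z_{(p)})\leftarrow\TC(R)$~\cite{DGM13}.
\item[(b)] The map $\K(\Z_{(p)})\to L_1^f\K(\Z_{(p)})$ has bounded above fiber. This is the classical Lichtenbaum--Quillen conjecture in Waldhausen's form~\cite{Wal84}, a consequence of the norm residue theorem~\cite{Voe11}.
\item[(c)] Let $Y$ be $p$-complete and bounded below. If $\pi_*(V\otimes Y)$ is finite for a finite complex $V$ of type $i+1$, then $Y\to L_i^fY$ has bounded above fiber \cite[Theorem 8.2]{MR99}, \cite[Theorem 3.1.3]{HW22}.
\item[(d)] The localizations $L_i^f$ and $L_i$ are smashing, and $L_i^f\BP\simeq L_i\BP$; see~\cite[\S1]{Hov95}. Also $L_1^f=L_1$~\cite{Mah82,Mil81}.
\end{enumerate}

For $1\le i\le m+1$, choose a generalized Moore spectrum $V_i$ of type $i$~\cite{HS98}. Thus $\BP_*V_i=\BP_*/J_i$ for an ideal of the form $J_i=(v_0^{e_0},\dots,v_{i-1}^{e_{i-1}})$, and we may take $T(i)$ to be the telescope of a self-map of $V_i$ inducing a power of $v_i$. Let $Y^\bullet$ be either $(X^\bullet)^{hS^1}$ or $(X^\bullet)^{tS^1}$. Since $v_0,\dots,v_m$ is regular on $\pi_*Y^q$, the spectrum $V_i\otimes Y^q$ is even, with homotopy $\pi_*Y^q/J_i$.

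\subsection{Lichtenbaum--Quillen}

\begin{proof}[Proof of Theorem~\ref{thm:A}(3)]
Filter $V_{m+1}\otimes\TC(R)$ by the fibers of $\can-\varphi$ on $\Tot\tau_{\ge2w}(V_{m+1}\otimes Y^\bullet)$. This filtration is complete and exhaustive, because $\Tot$ preserves limits and coconnectivity. The comodule $\BP_*/J_{m+1}$ has a finite filtration with quotients shifts of $\BP_*/(v_0,\dots,v_m)$. So the associated graded is built from finitely many shifts of $\oSyn$. By Theorem~\ref{thm:syntomic}, $\pi_*(V_{m+1}\otimes\TC(R))$ is finite. By (c), the map $\TC(R)\to L_m^f\TC(R)$ has bounded above fiber.

Let $Z$ be $\K(\Z_{(p)})$ or $\TC(\Z_{(p)})$. By (b), and by the case $n=0$ of the preceding paragraph, the fiber of $Z\to L_1^fZ$ is bounded above. It is also torsion, so it is $T(i)$-acyclic for all $i$. Hence
\begin{equation}\label{eq:Z}
L_m^fZ\simeq L_1^fZ .
\end{equation}
The fiber of $\mathrm{id}\to L_m^f$ is an exact functor that vanishes on rational spectra, so it is insensitive to $p$-completion. The result now follows from (a).
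\end{proof}

\subsection{Telescope}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
The fiber of $L_m^f\K(R)\to L_m\K(R)$ is $L_m^f$-local and rationally trivial. As both localizations are smashing, it suffices to show that $T(i)\otimes\K(R)$ is $L_m$-local for $1\le i\le m$. The corresponding statement for $\K(\Z_{(p)})$ and $\TC(\Z_{(p)})$ follows from~\eqref{eq:Z} and (d). By (a), it remains to prove it for $\TC^-(R)$ and $\TP(R)$, that is, for $\Tot Y^\bullet$.

In each weight, the $t$-adic filtration of $\pi_*Y^\bullet/J_i$ is complete and begins at a finite stage. Each of its graded pieces is a finite extension of weight components of $C$. Theorem~\ref{thm:thh} therefore gives $H^s(\pi_*Y^\bullet/J_i)=0$ for $s>m$.

Let $Z_s$ be the fiber of $\Tot Y^\bullet\to\Tot_sY^\bullet$. For $s\ge m$, the spectral sequence for $V_i\otimes Z_s$ has its $E_2$-page on the single line $s+1$. Hence $V_i\otimes Z_{s+1}\to V_i\otimes Z_s$ is zero on homotopy groups. This remains true after inverting the self-map of $V_i$, so
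\[
T(i)\otimes\Tot Y^\bullet\simeq\lim_s\,\bigl(T(i)\otimes\Tot_sY^\bullet\bigr).
\]
Each $Y^q$ is a retract of $\BP\otimes Y^q$, so $T(i)\otimes Y^q$ is $L_m$-local by (d). The right side is thus a limit of $L_m$-local spectra.
\end{proof}

\subsection{Redshift}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Let $v$ be the self-map of $V_m$, inducing $v_m^e$. Consider the maps $\mathbb{S}\to\K(R)\to(X^0)^{hS^1}$ given by the unit and the trace. After tensoring with $V_m$, they take the image of the bottom cell under $v^a$ to $v_m^{ea}\cdot1\in\pi_*(X^0)^{hS^1}/J_m$. This class is nonzero for all $a$, even in the quotient $N^0$, because $v_m$ is injective on $N^0$. So the bottom cell gives a nonzero element of $\pi_*(T(m)\otimes\K(R))$.
\end{proof}

\end{document}
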